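\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Sharp error terms for the Bessel function]{Sharp error terms in the asymptotics of the Bessel function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal form of an inequality of Olenko and Krasikov. For $\nu\ge-\frac32$ the identity
$$\sup_{x>0}x^{3/2}\left|J_\nu(x)-\sqrt{\frac{2}{\pi x}}\,\cos\left(x-\frac{\pi\nu}{2}-\frac{\pi}{4}\right)\right|=\frac{|\nu^2-\frac14|}{\sqrt{2\pi}}$$
holds if and only if $\nu$ lies outside an interval $(\frac32,\nu_1)$, where $4.47<\nu_1<4.5$. Inside this interval the largest ratio of the two sides is between $1.063$ and $1.067$. We solve the same problem for any number of terms of Hankel's expansion, and we find the best constant that serves for all orders and all numbers of terms.
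\end{abstract}

\maketitle

\section{Introduction}
We refer to \cite{dlmf} for the standard properties of Bessel functions. Throughout, $\nu$ is real, $x>0$, and
$$\omega_\nu=\frac{\pi\nu}{2}+\frac{\pi}{4},\qquad \mu=\nu^2-\frac14,\qquad u_\nu(x)=\sqrt{\frac{\pi x}{2}}\,J_\nu(x).$$
For an integer $N\ge1$ the remainder $R_N=R_N(\nu,x)$ of Hankel's expansion is defined by
\begin{equation}\label{hankel}
u_\nu(x)=\sum_{k=0}^{N-1}\frac{a_k(\nu)}{x^k}\cos\Big(x-\omega_\nu+\frac{\pi k}{2}\Big)+R_N,\qquad
a_k(\nu)=\prod_{j=1}^{k}\frac{\mu-j(j-1)}{2j}.
\end{equation}
The estimate $|R_N|\le|a_N(\nu)|x^{-N}$ is classical for $|\nu|\le N+\frac12$; see Boyd \cite{boyd} and Nemes \cite{nemes}, and the latter paper for its history. For larger $\nu$ there is Olver's bound \cite[\S10.17(iv)]{dlmf}. It carries the extra factor $2e^{|\mu|/x}$, and so is not uniform in $x$.

Uniform bounds for $N=1$ concern the quantity
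$$\Delta_\nu=\sup_{x>0}x^{3/2}\left|J_\nu(x)-\sqrt{\frac{2}{\pi x}}\,\cos(x-\omega_\nu)\right|.$$
Olenko \cite{olenko} placed its growth between $\nu^{7/6}$ and $\nu^{13/6}$ and asked for the true exponent. Krasikov \cite{kr1} answered this by proving
\begin{equation}\label{kras}
c_1|\mu|\le\Delta_\nu\le c_2|\mu|,\qquad \nu\ge-\tfrac12,
\end{equation}
with $c_1=1/\sqrt{2\pi}=0.3989\ldots$ and $c_2=5/4$. The journal version \cite{kr2} has $c_2=4/5$. We show that the lower bound is the exact value of $\Delta_\nu$, except on one bounded interval of orders.

\begin{theorem}\label{main1}
There is a number $\nu_1$, $4.47<\nu_1<4.5$, such that
$$\Delta_\nu=\frac{|\mu|}{\sqrt{2\pi}}\qquad\text{for } |\nu|\le\tfrac32\text{ and for }\nu\ge\nu_1 .$$
For $\frac32<\nu<\nu_1$ the supremum is strictly larger and is attained in $[\omega_\nu-\pi,\omega_\nu-\frac\pi2]$. The best constants in \eqref{kras} are $c_1=1/\sqrt{2\pi}$ and $c_2=\Lambda_1/\sqrt{2\pi}$, where
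$$\Lambda_1=\max\Big\{\frac{2x}{\mu}R_1(\nu,x):\ \tfrac32\le\nu\le\tfrac92,\ \ \omega_\nu-\pi\le x\le\omega_\nu-\tfrac\pi2\Big\}.$$
Moreover $1.063<\Lambda_1<1.067$, so that $0.424<c_2<0.426$.
\end{theorem}

The same picture holds for every $N$. Let
$$\Phi_s(x)=x\int_0^1t^s\cos\Big(xt-\frac{\pi s}{2}\Big)dt,\qquad
\Lambda=\max\{\Phi_s(x):\ 0\le s\le1,\ 0\le x\le\pi\}.$$

\begin{theorem}\label{main2}
Let $N\ge1$ and $\nu\ge-N-\frac12$.

{\rm(i)} There is a number $\nu_N$, $N+\frac52<\nu_N<N+\frac72$, such that
$$\sup_{x>0}x^N|R_N(\nu,x)|=|a_N(\nu)|$$
if and only if $\nu\notin(N+\frac12,\nu_N)$. For $\nu$ in this interval the supremum is strictly larger and is attained in $[\omega_\nu-\frac{\pi(N+1)}2,\omega_\nu-\frac{\pi N}2]$.

{\rm(ii)} For all $x>0$,
$$|R_N(\nu,x)|\le\Lambda\,|a_N(\nu)|\,x^{-N},$$
and $\Lambda$ is the least constant for which this holds for all such $N$ and $\nu$. One has $1.067<\Lambda\le1.09$.
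\end{theorem}

This settles all real orders. Indeed, for non-integer $\nu<-N-\frac12$ the function $x^NR_N$ is unbounded at the origin, and for integer $\nu$ we have $|R_N(-\nu,x)|=|R_N(\nu,x)|$. The numbers $\nu_N$, $\Lambda_1$ and $\Lambda$ are characterized exactly, but we have no closed forms for them.

Section \ref{secprel} collects the identities for the remainder and a maximum principle. In Section \ref{seclarge} we treat $\nu\ge N+\frac72$. In Section \ref{secint} we locate the supremum for the remaining orders and show that there is a single threshold $\nu_N$. The constants $\Lambda_1$ and $\Lambda$ are the subject of Section \ref{secconst}.

\section{Preliminaries}\label{secprel}
We use the parameters $s$ and $\beta$ given by
$$\nu=N+s+\frac12,\qquad \beta=\frac{\pi(s+1)}2-x .$$
Then $\mu=(N+s)(N+s+1)$ and $a_N(\nu)=(s+1)_{2N}/(2^NN!)$. Define $\rho=\rho_{N,s}=P+iQ$ by
$$\sqrt{\frac{\pi x}2}\,e^{-i(x-\omega_\nu)}H^{(1)}_\nu(x)=\sum_{k=0}^{N-1}\frac{i^ka_k(\nu)}{x^k}+\frac{i^Na_N(\nu)}{x^N}\,\rho(x).$$
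Thus
$$R_N=a_N(\nu)x^{-N}y,\qquad y=y_{N,s}=\re(e^{-i\beta}\rho)=P\cos\beta+Q\sin\beta .$$
Our task is to find $C_{N,s}=\sup_{x>0}|y_{N,s}(x)|$. Since $\rho\to1$ as $x\to\infty$, we always have $C_{N,s}\ge1$.

For $|\nu|<N+\frac12$, Boyd's formula for the remainder in the expansion of $K_\nu(z)$ (see \cite{boyd} or \cite[\S1]{nemes}), taken at $z=-ix$, reads
\begin{equation}\label{boyd}
\rho(x)=\int_0^\infty\frac{d\sigma(t)}{1+it/x},
\end{equation}
where $\sigma$ is the probability measure proportional to $t^{N-1/2}e^{-t}K_\nu(t)\,dt$. When $a_N(\nu)=0$ we take \eqref{boyd} as the definition of $\rho$; the identities below then hold by continuity. For $|\nu|=N+\frac12$ the expansion terminates and $\rho=1$.

\begin{lemma}\label{classical}
If $|\nu|\le N+\frac12$, then $|\rho-\frac12|\le\frac12$, $0<P\le1$ and $C_{N,s}=1$. The function $P$ is nondecreasing in $x$, and also in $\nu$ for $0<\nu<N+\frac12$.
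\end{lemma}
\begin{proof}
Everything except the last claim is immediate from \eqref{boyd}. For $\lambda>\nu>0$ the function $t(K_\lambda'K_\nu-K_\lambda K_\nu')$ has derivative $(\lambda^2-\nu^2)K_\lambda K_\nu/t>0$ and vanishes at infinity. Hence $K_\lambda/K_\nu$ decreases in $t$. So does the integrand of $P=\int(1+t^2/x^2)^{-1}d\sigma$, and Chebyshev's integral inequality applies.
\end{proof}

From now on $s>0$. For $j\ge0$ put $\rho_j=P_j+iQ_j=\rho_{N+j,s-j}$; these are the successive remainders for the same $\nu$. Put also $\tau_j=r_j/x$, where $r_j$ is the ratio of $a_{N+j+1}$ to $a_{N+j}$:
\begin{align*}
r_j&=\frac{\mu}{2(N+j+1)}-\frac{N+j}2=\frac{(s-j)(s+j+2N+1)}{2(N+j+1)}\\
&=(s-j)\Big(1+\frac{s-j-1}{2(N+j+1)}\Big).
\end{align*}
The following consequences of these formulas will be used freely.
\begin{itemize}
\item $r_j$ has the sign of $s-j$ and decreases in $j$.
\item If $s-j\le1$, then $|r_j|\le|s-j|$. If $s-j\ge1$, then $r_j\ge s-j$ and $r_j$ is nonincreasing in $N$.
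\item $r_j/(s+\frac12)$ increases in $s$ for $s\ge j$.
\item For $s>1$ the ratio $r_0/r_1$ decreases both in $s$ and in $N$, since
$$\frac{r_0}{r_1}=\frac{N+2}{N+1}\cdot\frac{\mu-N(N+1)}{\mu-(N+1)(N+2)}=\frac{s}{s-1}\Big(1+\frac{s+N}{(N+1)(s+2N+2)}\Big).$$
\end{itemize}

By definition $\rho_j=1+i\tau_j\rho_{j+1}$, whence
\begin{equation}\label{PQ}
Q_j=\tau_jP_{j+1},\qquad P_j=1-\tau_j\tau_{j+1}P_{j+2},
\end{equation}
\begin{equation}\label{mod}
|\rho_j|^2-1=\tau_j\big(\tau_j|\rho_{j+1}|^2-2\tau_{j+1}P_{j+2}\big).
\end{equation}
Lemma \ref{classical} applies to $\rho_j$ when $j\ge s$. Therefore, if $0<s-j\le1$,
\begin{equation}\label{first}
1\le P_j\le1+\frac{(s-j)(j+1-s)}{x^2}\le1+\frac1{4x^2},\qquad 0<Q_j\le\frac{s-j}x .
\end{equation}

\begin{lemma}\label{ident}
The function $y=y_{N,s}$ satisfies
\begin{equation}\label{ode2}
y''-\frac{2N}x\,y'+\Big(1-\frac{s(s+2N+1)}{x^2}\Big)y=-\frac{2N}x\sin\beta,
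\end{equation}
\begin{equation}\label{ode1}
xy'+sy=x\sin\beta-(r_0-s)\zeta,\qquad \zeta=\re(e^{-i\beta}\rho_{N+1,s-2}).
\end{equation}
For $N\ge2$,
\begin{equation}\label{rec}
y_{N,s}=(1-\alpha)\,y_{N-1,s}-\alpha\,y_{N,s-2},\qquad \alpha=\frac{s(s-1)}{(s+2N)(s+2N-1)} .
\end{equation}
\end{lemma}
\begin{proof}
The operator $\frac{d^2}{dx^2}+1-\mu x^{-2}$ annihilates $u_\nu$. Applied to the sum in \eqref{hankel} it gives a telescoping sum equal to $2Na_Nx^{-N-1}\sin\beta$. This proves \eqref{ode2}.

Hankel's expansion is unique and may be differentiated termwise. Hence the relations $u_{\nu-1}=u_\nu'+(N+s)u_\nu/x$ and $u_\nu+u_{\nu-2}=2(\nu-1)u_{\nu-1}/x$ imply
$$R_{N+1}(\nu-1,x)=a_N(\nu)x^{-N}\Big(y'+\frac{sy}x-\sin\beta\Big),$$
$$R_N(\nu,x)+R_N(\nu-2,x)=\frac{2(\nu-1)}x\,R_{N-1}(\nu-1,x).$$
It remains to note that $y_{N+1,s-2}=-\zeta$, and that $a_{N+1}(\nu-1)$, $a_N(\nu-2)$ and $2(\nu-1)a_{N-1}(\nu-1)$ are equal to $a_N(\nu)$ times $r_0-s$, $\alpha$ and $1-\alpha$ respectively.
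\end{proof}

Small values of $x$ are controlled by a maximum principle.

\begin{lemma}\label{maxpr}
Let $X=s+\frac12$. Then $|y(x)|<\max\{1,|y(X)|\}$ for $0<x<X$.
\end{lemma}
\begin{proof}
Let $v=y/x$ and $k=(s+1)(s+2N)$. Then $k-X^2-2NX=N-\frac14>0$, and by \eqref{ode2}
$$x^2v''-2(N-1)xv'-(k-x^2)v=-2N\sin\beta .$$
At a local maximum of $|v|$ in $(0,X)$ we get $|v|\le2N/(k-X^2)<1/X$. By \eqref{hankel}, also $|v(0+)|\le a_{N-1}/a_N=2N/k<1/X$. Thus $|v|\le\max\{1,|y(X)|\}/X$ on $(0,X)$.
\end{proof}

\section{Large orders}\label{seclarge}
For $s\ge1$ the coefficients $\alpha$ and $1-\alpha$ in \eqref{rec} are nonnegative. This reduces the range $s\ge3$ to the half-line $N=1$ and the strip $3\le s\le5$. There we first bound the amplitude $|\rho|$.

\begin{lemma}\label{ampl}
We have $|\rho(x)|<1$ in each of the following cases:
\begin{enumerate}
\item $N\ge2$, $3\le s\le4$, $x\ge s+\frac12$;
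\item $N=1$, $3\le s\le4$, $x\ge5.17$;
\item $N\ge3$, $4<s\le5$, $x\ge s+\frac12$;
\item $N=2$, $4<s\le5$, $x\ge(\mu-2)/8$;
\item $N=1$, $s>4$, $x\ge(\mu-9)/4.4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let first $3\le s\le4$ and $x\ge s+\frac12$. Then $\tau_1\le\frac89$ and $0\le\tau_3<\tau_2\le\frac12$. By \eqref{PQ} and \eqref{first},
$$0\le P_1\le1-\tau_1\tau_2,\qquad 0<1-\tau_2\tau_3\le P_2\le1 .$$
So $|\rho_1|^2\le(1-\tau_1\tau_2)^2+\tau_1^2$, and \eqref{mod} gives $|\rho|^2-1\le\tau_0\tau_1E$, where
$$E=\frac{r_0}{r_1}-2+\frac{r_0(r_1-2r_2)+2r_2r_3}{x^2}+\frac{r_0r_1r_2^2}{x^4}.$$

\noindent{\it Case 1.} We have $2r_2\le r_0$ and
$$r_1-2r_2+r_3=\frac{\mu}{(N+2)(N+3)(N+4)}\le\frac{N+5}{(N+2)(N+3)}\le\frac7{20}.$$
Hence $E\le U(s)+V(s)$, where $U$ and $V$ are the values of
$$\frac{r_0}{r_1}-2+\frac{7r_0}{20x^2}\qquad\text{and}\qquad\frac{r_0r_1r_2^2}{x^4}$$
at $N=2$, $x=s+\frac12$. On $[3,4]$ the function $U$ decreases and $V$ increases, so the following table shows that $E<0$.
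$$\begin{array}{c|cccc}
[s_1,s_2]&[3,3.3]&[3.3,3.65]&[3.65,3.9]&[3.9,4]\\ \hline
U(s_1)<&-0.107&-0.182&-0.246&-0.283\\
V(s_2)<&0.105&0.176&0.238&0.266
\end{array}$$

\noindent{\it Case 2.} With $\mu=20+m$, $0\le m\le10$,
$$E=\frac6{14+m}-\frac12+\frac{360-22m+m^2}{240x^2}+\frac{(18+m)(14+m)(8+m)^2}{1536x^4}.$$
This is decreasing in $x$ and convex in $m$. At $x=5.17$ it is less than $-0.0005$ for $m=0$ and less than $-0.01$ for $m=10$.

\smallskip
In the remaining cases $x\ge\frac92$, so the bound for $P_j$ in \eqref{first} is at most $\frac{82}{81}$. By \eqref{PQ} and \eqref{mod}, if $s-j>4$, then $|\rho_{j+1}|<1$ implies $|\rho_j|<1$ provided that
\begin{equation}\label{step}
\frac{r_j}{2r_{j+1}}+\tau_{j+2}\tau_{j+3}P_{j+4}<1 .
\end{equation}
In Cases 3 and 4 we have $|\rho_1|<1$ by Case 1, and $0<P_4\le\frac{82}{81}$. So there we only need \eqref{step} for $j=0$.

\noindent{\it Case 3.} Both $r_0/r_1$ and $\tau_2\tau_3$ are largest at $N=3$, $x=s+\frac12$. By monotonicity in $s$, the left side of \eqref{step} is less than $0.764+0.207$ for $4<s\le4.7$, and less than $0.732+0.252$ for $4.7\le s\le5$.

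\noindent{\it Case 4.} Here $r_0/(2r_1)\le\frac45$ and $42<\mu\le56$, so
$$\tau_2\tau_3\le\frac{8(\mu-20)(\mu-30)}{15(\mu-2)^2}<0.172 .$$

\noindent{\it Case 5.} Since $(\mu-6)(\mu-12)<(\mu-9)^2$,
\begin{equation}\label{t23}
\tau_2\tau_3=\frac{(\mu-12)(\mu-20)}{80x^2}<0.242\,\frac{\mu-20}{\mu-6}.
\end{equation}
Downward induction in \eqref{PQ}, starting from \eqref{first}, now gives $0<P_j\le\frac{82}{81}$ for all $j\ge2$. Choose $j_0\ge1$ with $3<s-j_0\le4$. By Case 1, $|\rho_{j_0}|<1$. For $1\le j<j_0$ condition \eqref{step} holds, because $r_j/(2r_{j+1})\le\frac45$ and
$$\tau_{j+2}\tau_{j+3}\le\tau_3\tau_4=\frac{(\mu-20)(\mu-30)}{120x^2}<0.162 .$$
For $j=0$ it follows from \eqref{t23} and $\frac{r_0}{2r_1}=1-\frac{\mu-18}{4(\mu-6)}$.
\end{proof}

We need three known facts, valid for $\nu>\frac12$. Landau's inequality $|J_\nu(x)|\le0.7858\,x^{-1/3}$ \cite{landau} gives $|u_\nu|<x^{1/6}$. Krasikov's inequality $(x^2-\mu)^{1/4}|J_\nu(x)|<\sqrt{2/\pi}$ for $x>\sqrt\mu$ \cite{kr1} gives $|u_\nu|<2^{1/4}<1.2$ for $x\ge\sqrt{2\mu}$. Finally, $J_\nu$ and $J_\nu'$ are positive on $(0,\sqrt{\nu(\nu+2)})$ \cite[\S15.3]{watson}.

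\begin{theorem}\label{large}
If $s\ge3$, then $|y_{N,s}(x)|<1$ for all $N\ge1$ and $x>0$.
\end{theorem}
\begin{proof}
Notice that
\begin{equation}\label{y1}
y_{1,s}=\frac{2x}\mu\,(u_\nu+\sin\beta).
\end{equation}

\noindent{\it Case 1:} $N=1$, $3\le s\le4$. By Lemma \ref{ampl} we may assume $x\le5.17<\sqrt{\nu(\nu+2)}$. Then $u_\nu>0$, so $y>-2x/\mu>-1$. Also $(xu_\nu)'\ge\frac32u_\nu$. Hence, at any point where $y\ge1$,
$$\frac\mu2\,y'\ge\frac32(u_\nu+\sin\beta)-\frac12-x\cos\beta\ge\frac{15}x-\frac12-x\cos\beta>0 .$$
The last step is clear for $x\le3$. For $3\le x\le5.17$ we have $1.11<\beta<4.86$, and so $x\cos\beta<2.31<15/x-\frac12$. Therefore $y\ge1$ at some point would force $y(5.17)\ge1$, contrary to Lemma \ref{ampl}.

\noindent{\it Case 2:} $N=1$, $s>4$. By Lemma \ref{ampl} we may assume $4.4x+9\le\mu$. If $x\le12$ or $x\ge\sqrt{2\mu}$, then $|u_\nu|<1.2+4.5/x$, and so $2x(1+|u_\nu|)<\mu$. If $12<x<\sqrt{2\mu}$, then $2x(1+|u_\nu|)<2x(1+x^{1/6})<x^2/2<\mu$. In both cases \eqref{y1} gives $|y|<1$.

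\noindent{\it Case 3:} $N\ge2$, $3\le s\le5$. Lemmas \ref{maxpr} and \ref{ampl} leave only $N=2$, $x\le(\mu-2)/8$. There $|R_2|\le|R_1|+a_1/x<2a_1/x$ by the previous cases, and so $|y|<2xa_1/a_2=8x/(\mu-2)\le1$.

\noindent{\it Case 4:} $N\ge2$, $s>5$. Apply \eqref{rec} and induction on $N+\lceil s\rceil$.
\end{proof}

\section{Intermediate orders}\label{secint}
In this section $0<s\le3$. Put
$$I_s=\Big[\frac{\pi s}2,\frac{\pi(s+1)}2\Big],\qquad M(s)=M_N(s)=\max_{x\in I_s}y_{N,s}(x).$$
The interval $I_s$ corresponds to $0\le\beta\le\frac\pi2$, and $M$ is continuous. We shall often use the fact that $x\sin\beta$ is a concave function of $x$ on $I_s$.

\begin{lemma}\label{monot}
The function $\max\{1,|\rho(x)|\}$ is nonincreasing on $(0,\infty)$. If $s\le2$, then $|\rho(x)|>1$ for all $x$.
\end{lemma}
\begin{proof}
For $s=1$ we have $\rho=1+i/x$. For $s<1$, formula \eqref{boyd} for $\rho_1$ gives $\rho=1+ir_0\int(x+it)^{-1}d\sigma(t)$. Hence
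$$|\rho|^2=1+2r_0\int\frac{t\,d\sigma(t)}{x^2+t^2}+r_0^2\iint\Big(\frac t{x^2+t^2}+\frac{t'}{x^2+t'^2}\Big)\frac{d\sigma(t)\,d\sigma(t')}{t+t'},$$
which exceeds $1$ and decreases.

For $s>1$ write $|\rho|^2-1=r_0G/x^2$, where $G=r_0|\rho_1|^2-2r_1P_2$. It is enough to show that $G$ is nonincreasing, and positive if $s\le2$. For $1<s\le2$ this follows from the previous case, Lemma \ref{classical} and $r_0>s\ge2r_1$. For $2<s\le3$,
$$G=r_0-2r_1+\frac{r_1H}{x^2},\qquad H=r_0(r_1|\rho_2|^2-2r_2P_3)+2r_2r_3P_4 .$$
As $r_3\le0$, the function $H$ is nonincreasing, and
$$H\ge r_0(r_1-2r_2)+2r_2r_3\ge(r_0-2r_2)(3-s)\ge0 .$$
So $G$ is nonincreasing in this case too.
\end{proof}

\begin{lemma}\label{local}
$C_{N,s}=\max\{1,M(s)\}$. Moreover $y(\pi s/2)<1$, and $M(s)>1$ for $s\le2$.
\end{lemma}
\begin{proof}
For $s>1$ and $x\ge s+\frac12$ we have $\tau_0\le\frac97$, $\tau_1\le\frac23$, $\tau_2\le\frac27$ and $0<P_2\le\frac{10}9$. Thus \eqref{PQ} gives
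\begin{equation}\label{pos}
0<P<1,\quad Q>0\qquad(1<s\le3,\ x\ge s+\tfrac12).
\end{equation}
By \eqref{first} and \eqref{pos}, $P$ and $Q$ are positive on $I_s$ for every $s\le3$. So $y>0$ on $I_s$, and there is $x_*\in I_s$ at which $\beta=\arg\rho$, that is $y(x_*)=|\rho(x_*)|$. Lemma \ref{monot} now shows that $M(s)>1$ for $s\le2$, and that $|y|\le\max\{1,M(s)\}$ for $x\ge\pi s/2$.

By Lemma \ref{maxpr} it remains to prove $|y|\le1$ for $s+\frac12\le x\le\pi s/2$. Put $\delta=\pi s/2-x\in[0,\frac\pi2)$, so that $y=Q\cos\delta-P\sin\delta$. We show that both products lie in $[0,1]$.

If $s\le1$, then $Q\le s/x$, $P\le2$ and $\delta<0.08$, which suffices. For $s>1$ the second product is covered by \eqref{pos}.

If $1<s\le2$, then $r_0\le s+\frac12-\frac14(2-s)(s+1)$. By \eqref{first},
$$xQ=r_0P_1\le r_0+\frac{(s-1)(2-s)}x\le s+\frac12 .$$

If $2<s\le3$, then $xQ\le r_0\le r:=s(s+3)/4$. Using $\cos\delta\le1-\frac25\delta^2$ we get
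$$r\cos\delta+\delta\le r+\frac5{8r}\le r+\frac1{2s}<\frac{\pi s}2,$$
where by convexity the last step needs checking only at $s=2$ and $s=3$. Thus $Q\cos\delta<1$.

In all three cases the same bounds give $y(\pi s/2)=Q(\pi s/2)<1$.
\end{proof}

\begin{lemma}\label{crit}
Suppose that $M=M(s)\ge1$, and let the maximum be attained at $x\in I_s$. Then $0<\beta<\frac\pi2$ and
\begin{equation}\label{critb}
x\sin\beta\le\begin{cases}s(M+\frac18),&0<s\le1,\\ r_0+s(M-1),&1<s\le3.\end{cases}
\end{equation}
If $2<s\le3$, then also
\begin{equation}\label{critc}
s\le x\sin\beta\le sM+\frac{s(s-1)}4\Big(\cos\beta+\frac1x\Big).
\end{equation}
\end{lemma}
\begin{proof}
Recall that $r_0-s=\frac{s(s-1)}{2(N+1)}$. For $s\le2$, Lemma \ref{classical} gives $-\frac12\le\zeta\le1$ on $I_s$. By Lemma \ref{local}, $\beta\ne\frac\pi2$. The value $\beta=0$ is excluded by \eqref{pos} if $s>1$. If $s\le1$ it is excluded because \eqref{ode1} would give $y'<0$ at the right end of $I_s$. Hence $y'=0$, that is
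$$x\sin\beta=sM+(r_0-s)\zeta .$$
This proves \eqref{critb} for $s\le2$. For $s>2$, applying \eqref{first} to $\rho_{N+1,s-2}$ gives
$$0\le\zeta\le\cos\beta+\frac{s-2}x\Big(\sin\beta+\frac{3-s}x\Big).$$
The lower bound yields $1/x\le(\sin\beta)/s$. Therefore
$$\zeta\le\cos\beta+\frac{3(s-2)}s\cdot\frac{\sin\beta}x\le\cos\beta+\frac{\sin\beta}x\le\cos\beta+\frac{\sin^2\beta}2\le1,$$
and both claims follow.
\end{proof}

We shall write $y$ in the form
\begin{equation}\label{eta}
y=\cos\beta+\tau_0\sin\beta-\tau_0\tau_1\eta,\qquad \eta=\re(e^{-i\beta}\rho_2).
\end{equation}

\begin{theorem}\label{thresh}
The equation $M(s)=1$ has exactly one root $s_N$ in $(0,3]$, and $2<s_N<3$. We have $M(s)>1$ for $s<s_N$ and $M(s)<1$ for $s>s_N$.
\end{theorem}
\begin{proof}
We know that $M>1$ on $(0,2]$, and $M(3)<1$ by Theorem \ref{large}. Regard $y$ as a function of $(s,\beta)\in(2,3)\times[0,\frac\pi2]$. A dot will denote the derivative in $s$ at fixed $\beta$, so that $\dot x=\frac\pi2$.

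We show that if $M(s)=1$, then $\dot y<0$ at every point of maximum. By compactness it follows that $M>1$ immediately to the left of each root and $M<1$ immediately to the right of it. Hence the root is unique.

Fix such a point and put $b=1-2\beta/\pi$. Then
$$\ell_j:=\frac{\dot\tau_j}{\tau_j}=\frac1{s-j}+\frac1{s+j+2N+1}-\frac1{s+b}>0,\qquad j=0,1,2 .$$

First we check that $\dot\eta\ge0$. By \eqref{PQ},
$$\eta=\cos\beta+\tau_2(P_3\sin\beta-\tau_3P_4\cos\beta).$$
Here $\tau_3<0$, and $\dot P_3,\dot P_4\ge0$ by Lemma \ref{classical}. So $\dot\eta\ge\tau_2(\ell_2P_3\sin\beta-|\dot\tau_3|)$. Now $\ell_2\ge\frac1{s-2}-\frac1s\ge\frac2s$ and $P_3\ge1-\tau_3\tau_4\ge1-2/\pi^2>\frac34$, while $\sin\beta\ge s/x$ by \eqref{critc}. Consequently
$$|\dot\tau_3|=\frac1x\Big(\frac\nu{N+4}+\frac{|r_3|}{s+b}\Big)\le\frac3{2x}\le\ell_2P_3\sin\beta ,$$
as required.

Next, $y=1$, and $\sin\beta\le\tau_0$ by \eqref{critb}. Thus
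$$\tau_0\tau_1\eta=\tau_0\sin\beta-(1-\cos\beta)\ge\cos\beta\,(1-\cos\beta).$$
Differentiating \eqref{eta} we obtain
$$\dot y=\ell_0(y-\cos\beta)-\ell_1\tau_0\tau_1\eta-\tau_0\tau_1\dot\eta\le(1-\cos\beta)(\ell_0-\ell_1\cos\beta).$$
It remains to prove $\cos\beta>\ell_0/\ell_1$. We have
$$\ell_0\le\frac1{s+3}+\frac b{s(s+b)},\qquad \ell_1-\ell_0\ge\frac1{s(s-1)}-\frac1{(s+3)(s+4)}\ge\frac6{7s(s-1)},$$
and so
$$\frac{\ell_0}{\ell_1-\ell_0}\le\frac76\Big(1+\frac{2b}{3+b}\Big).$$
This gives $\ell_0/\ell_1\le\frac7{11}<\cos\beta$ if $\beta\le\frac\pi4$, and $\ell_0/\ell_1\le\frac35$ if $\beta\ge\frac\pi4$.

Suppose finally that $\cos\beta\le\frac35$. The concavity of $x\sin\beta$ and \eqref{critc} would give
$$\frac45\Big(\frac{\pi s}2+0.64\Big)\le x\sin\beta\le s+\frac{3s(s-1)}{20}+\frac{s-1}{2\pi}.$$
The left side is linear in $s$, and exceeds $3$ at $s=2$ and $4.28$ at $s=3$. The right side is convex, and is less than $2.5$ and $4.22$ at these points. This contradiction finishes the proof.
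\end{proof}

Part (i) of Theorem \ref{main2}, with $\nu_N=N+s_N+\frac12$, now follows from Lemmas \ref{classical} and \ref{local} and Theorems \ref{large} and \ref{thresh}.

\section{Sharp constants}\label{secconst}
The number $1.067$ will separate $\Lambda_1$ from $\Lambda$. The upper bounds reduce to estimates for a function of one variable. Let
$$q=\frac1{\pi-\beta},\qquad F_\lambda(\beta)=\cos\beta+\frac{(\sin\beta+\lambda q)^2}{4\lambda},\qquad\lambda>0 .$$
Completing the square, we have for every real $\tau$
\begin{equation}\label{square}
\cos\beta+\tau\sin\beta-\lambda\tau(\tau-q)\le F_\lambda(\beta).
\end{equation}

\begin{lemma}\label{F}
On $[0,0.74]$ we have $F_{0.85}<1.067$, $F_{4/3}<1.067$ and $F_{2.2}<1.09$.
\end{lemma}
\begin{proof}
Let $g=\sin\beta+\lambda q$, where $0.85\le\lambda\le2.2$. Here $q<0.417$, $g'=\cos\beta+\lambda q^2$ and $gg''\le2\lambda^2q^4$. Therefore
$$F_\lambda''\le-\Big(1-\frac1{2\lambda}-q^2\Big)\cos\beta+\frac32\lambda q^4<-0.17+0.11<0 .$$
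So $F_\lambda$ lies below its tangent at any point $\beta_0$, and we use the following values.
$$\begin{array}{c|c|c|c}
\lambda&\beta_0&F_\lambda(\beta_0)<&|F_\lambda'(\beta_0)|<\\ \hline
0.85&0.48&1.0665&0.001\\
4/3&0.35&1.0657&0.002\\
2.2&0.30&1.0854&0.004
\end{array}$$
Each tangent stays below the stated bound on $[0,0.74]$.
\end{proof}

\begin{lemma}\label{smallbeta}
If $0<s\le1$ and $1\le M(s)\le1.09$, then $\beta<\frac{\pi s}{s+4}\le\frac\pi5$ at every point of maximum.
\end{lemma}
\begin{proof}
By \eqref{critb}, $x\sin\beta\le1.215\,s$ at such a point. On the other hand, for $\beta=\frac{\pi s}{s+4}$ we have $x\ge\frac\pi4(s+2)$ and $\sin\beta\ge\beta(1-\frac s9)$, so
$$x\sin\beta\ge\frac{\pi^2s}8\cdot\frac{2s+4}{s+4}\Big(1-\frac s9\Big)\ge\frac{\pi^2s}8>1.23\,s .$$
For $\beta=\frac\pi2$ we have $x\sin\beta=\pi s/2$. The claim follows by concavity.
\end{proof}

\begin{theorem}\label{one}
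$M_1(s)<1.067$ for $0<s\le3$.
\end{theorem}
\begin{proof}
Since $M_1$ is continuous and $M_1(3)<1$, it suffices to rule out $M_1(s)=1.067$. Assume this equality and consider a point of maximum. For $N=1$ we have $r_0=s(s+3)/4$ and $r_1=(s-1)(s+4)/6$, which gives
$$\tau_0-q=B\tau_1,\qquad B=\frac32-\frac{3\pi q}{s+4}.$$
Hence, by \eqref{eta} and \eqref{square},
\begin{equation}\label{impl}
\tau_1(\eta-\lambda B)\ge0\quad\text{implies}\quad y\le F_\lambda(\beta).
\end{equation}

\noindent{\it Case 1:} $0<s\le1$. Here $\tau_1\le0$ and $\eta\le1$. Lemma \ref{smallbeta} gives $\beta<0.74$ and $B\ge\frac34$. So $y\le F_{4/3}(\beta)<1.067$.

\noindent{\it Case 2:} $s=1+d$, $0<d\le1$. By \eqref{critb},
$$x\sin\beta\le1.067+1.317d+0.25d^2 .$$
This inequality fails for $\beta=\frac\pi2$. It also fails for $\beta=0.41+0.33d$. Indeed, there $x\ge2.73+1.24d$ and $\sin\beta\ge0.398+0.276d$, and the product of these bounds exceeds the right side by $0.01954-0.07d+0.09224d^2>0$. By concavity,
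$$\beta<0.41+0.33d\le0.74,\qquad x>2.73+1.24d .$$
Since $\rho_2=1+i\tau_2\rho_3$, $|\rho_3-\frac12|\le\frac12$ and $r_2=-(1-d)(6+d)/8$, we get
$$\cos\beta-\eta\le|\tau_2|\,\frac{1+\sin\beta}2\le\frac{(1-d)(6+d)(1.41+0.33d)}{16(2.73+1.24d)}\le\frac{1-d}5 .$$
Now apply the inequality $1/(vw)\ge3-v-w$ with $v=(\pi-\beta)/2.6$ and $w=(5+d)/5.5$. It yields
$$\eta-0.85B\ge\cos\beta-\frac{1-d}5-1.275+0.56\Big(3-\frac{\pi-\beta}{2.6}-\frac{5+d}{5.5}\Big).$$
The right side is concave in $(d,\beta)$. It exceeds $0.01$ at the four vertices $(0,0)$, $(0,0.41)$, $(1,0)$, $(1,0.74)$ of our region. So \eqref{impl} gives $y\le F_{0.85}(\beta)<1.067$.

\noindent{\it Case 3:} $2<s\le3$. We claim that $x>3.88$. Otherwise $s\le7.76/\pi$, and concavity together with \eqref{critb} gives
$$\min\Big\{\frac{\pi s}2,\ 3.88\cos\Big(3.88-\frac{\pi s}2\Big)\Big\}\le\frac{s(s+3)}4+0.067s .$$
The left side is concave in $s$ and the right side is convex. The inequality fails at $s=2$, where $2.86>2.64$, and at $s=7.76/\pi$, where $3.88>3.55$. This proves the claim, so $x^2>15$.

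Now $P_3\ge1-\tau_3\tau_4\ge0.92$ and $\tau_1\tau_2\le\frac7{45}$. Hence
$$Q^2=\tau_0^2(1-\tau_1\tau_2P_3)^2\le\tau_0^2\Big(1-\frac53\tau_1\tau_2\Big),\qquad 0<P\le1-\tau_0\tau_1 .$$
With $\kappa=s(s+3)\in(10,18]$ we obtain
$$|\rho|^2-1\le\frac\kappa{48x^2}\Big(16-\kappa+\frac{\kappa(\kappa-4)(34-\kappa)}{48x^2}\Big)\le\frac\kappa{720}\Big(16-\frac{11\kappa}{16}\Big)<0.13 .$$
Thus $y<\sqrt{1.13}<1.067$, and each case ends in a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We have $\Delta_\nu=C_{1,s}|\mu|/\sqrt{2\pi}$. In view of Theorem \ref{main2}(i), Lemma \ref{local} and Theorem \ref{one}, only the two numerical lower bounds remain.

For $\nu=\frac52$ we have $y=x^{-1}\sin x-\cos x$, and $y(2.75)>1.063$. So $\Lambda_1>1.063$.

For $\nu=4.47$ and $x=5.37$, formulas \eqref{PQ} give
$$P\ge1-\tau_0\tau_1(1-\tau_2\tau_3)>0.6479,\qquad Q\ge\tau_0(1-\tau_1\tau_2)>0.7621,$$
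while $\cos\beta>0.6478$ and $\sin\beta>0.7617$. Hence $y>1.0002$, and so $\nu_1>4.47$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Let $0<s\le1$. Then $|\zeta|\le1$ by Lemma \ref{classical}. Multiplying \eqref{ode1} by $x^{s-1}$ and integrating from $0$, we get
$$|y_{N,s}(x)-\Phi_s(x)|\le\frac{|r_0-s|}s=\frac{1-s}{2(N+1)} .$$
By Lemma \ref{local}, $C_{N,s}=\max_{[0,\pi]}y_{N,s}$. So $C_{N,s}\to\max_{[0,\pi]}\Phi_s$ as $N\to\infty$. In this range $\alpha\le0$, and \eqref{rec} gives
$$(1+|\alpha|)\,C_{N-1,s}\le C_{N,s}+|\alpha|\le(1+|\alpha|)\,C_{N,s}.$$
Thus $C_{N,s}$ is nondecreasing in $N$. Since $\Phi_0(x)=\sin x\le1$, it follows that
$$\sup\{C_{N,s}:\ N\ge1,\ 0<s\le1\}=\Lambda .$$
From the series
$$\Phi_s(x)=\sum_{k=0}^\infty\frac{x^{k+1}\cos\frac{\pi(k-s)}2}{k!\,(s+k+1)}$$
one finds $\Lambda\ge\Phi_{3/4}(2.4)>1.0671$.

By Theorems \ref{large} and \ref{one}, $C_{1,s}<1.067<\Lambda$ for all $s>0$, and by Lemma \ref{classical}, $C_{N,s}=1$ for $s\le0$. For $s>1$ and $N\ge2$, \eqref{rec} gives $C_{N,s}\le\max\{C_{N-1,s},C_{N,s-2}\}$. By induction $C_{N,s}\le\Lambda$ in all cases, so $\Lambda$ is the best constant.

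It remains to show that $M_N(s)<1.09$ for $0<s\le1$. Since $M_N(1)=M_1(1)<1.067$, it suffices to rule out $M_N(s)=1.09$. In that case $\beta<\frac\pi5$ at a point of maximum, by Lemma \ref{smallbeta}. Put $\tau=s/x$. Then
$$\frac{1-s}x=\frac{\pi-\beta}{\pi/2-\beta}\,(q-\tau).$$
From $\cos\beta\le1-0.48\beta^2$ and $\pi-\beta>2.5$ we get
$$(\pi-\beta)\cos\beta\le\pi-\beta-1.2\beta^2<2.2\Big(\frac\pi2-\beta\Big).$$
Hence, by \eqref{first}, \eqref{square} and Lemma \ref{F},
$$y\le\cos\beta+\tau\sin\beta+2.2\,\tau(q-\tau)\le F_{2.2}(\beta)<1.09 ,$$
a contradiction.
\end{proof}

\end{document}
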